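# Asymmetric dark matter and non-resonant leptogenesis from a TeV-scale type-III seesaw

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the decay of a 4 TeV fermion triplet can generate both the baryon asymmetry and asymmetric dark matter (DM). The other seesaw triplets are ten times heavier, and the Universe remains radiation dominated. We start from the type-III co-genesis model of Mahapatra, Paul, Sahu and Shukla, whose lightest benchmark triplet has mass $3.9\times10^9$ GeV. The two heavier triplets are combined into a pseudo-Dirac pair, the dark $Z_2$ is enlarged to $Z_4$, and one long-lived singlet scalar is added. The singlet releases the lightest triplet after gauge annihilation has become slower than its decay. For the resulting flavored Boltzmann equations, including spectator effects and transfer between the sectors, we prove two-sided bounds on the efficiency. They show that the observed baryon asymmetry is attained for every triplet mass from 4 TeV to about $10^6$ GeV, the lowest value previously reported for hierarchical triplets with standard expansion. Neutrino oscillation data are reproduced for either mass ordering, and the DM mass lies between 1 and 3 GeV.

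## I. Introduction

The standard model (SM) accounts for neither neutrino masses, nor the baryon asymmetry, nor dark matter. The measured abundances are $Y_B\equiv n_B/s=8.7\times10^{-11}$ and $\Omega_{\rm DM}/\Omega_B=5.36$ [1]. The closeness of the two densities suggests that DM also originates in an asymmetry.

The seesaw mechanism can connect the three problems. Its heavy mediators produce a lepton asymmetry when they decay [2], and a second decay channel can produce a dark asymmetry [3]. The mediators of the type-III seesaw [4] are electroweak triplets, so colliders can produce them if they are light enough. Mahapatra, Paul, Sahu and Shukla [5] realized co-genesis in this framework through $\Sigma\to LH$ and $\Sigma\to\chi\Delta$, where $\chi$ is the DM and $\Delta$ is a scalar triplet.

Two effects push the triplet mass $M_1$ upward. Neutrino masses limit the $CP$ asymmetry [6], and gauge annihilation removes the triplets before they decay. With a hierarchical spectrum the minimal model needs $M_1\gtrsim3\times10^{10}$ GeV [7,8]. The lightest benchmark of Ref. [5] has $M_1=3.9\times10^9$ GeV. A second Higgs doublet allows $10^7$ GeV, or $10^6$ GeV with flavor effects, but supplies no DM [9].

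Lighter decaying triplets have required a nearly degenerate partner. Resonant thermal leptogenesis works above 1.6 TeV [8], and resonant type-III co-genesis has been obtained near $10^7$ GeV [10]. A faster-than-radiation expansion permits a few TeV, although the 10 TeV example of Ref. [11] still uses a splitting of 0.01 GeV. Low scales are also known when the decaying fermion is a gauge singlet, which does not suffer gauge annihilation [12,13].

In this paper we obtain type-III co-genesis at $M_1=4$ TeV without resonance or modified expansion. To our knowledge this is the lowest mass reached under these conditions. It lies six orders of magnitude below Ref. [5] and more than two below Ref. [9]. The thermal bounds are evaded because the relevant triplets come from the decay of a singlet relic.

The ingredients have separate precedents:

- the dark-sector loop in the $CP$ asymmetry [3,5,12];
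- leptogenesis from scalar decays [14], including a model with triplets [15];
- suppression of washout by a massive final-state particle [12,16,17];
- a pseudo-Dirac seesaw pair [18];
- equal and opposite lepton numbers in the two sectors [19];
- erasure of a dark scalar's asymmetry [3,20], and a $Z_4$ that protects a Dirac mass [21].

What is new is a combination that overcomes both obstacles for triplets, together with an analytic bound on its efficiency. No numerical solution of the Boltzmann equations is used.

Section II defines the model and Section III fits the neutrino masses. Section IV derives the asymmetries. Sections V and VI discuss DM stability and detection, and Section VII concludes. The rates and the proof of the efficiency bound are in the appendices.

## II. The Model

The new fields are listed in Table I. All are colorless with zero hypercharge, and fermions are left-handed Weyl spinors. The three seesaw triplets are $\Sigma$, $\Psi$ and $\Psi^c$. The scalar $\Delta$ is complex, while $\Phi$ and $S$ are real. Only $S$ has no counterpart in Ref. [5].

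| | $\Sigma$ | $\Psi$ | $\Psi^c$ | $\chi$ | $\chi^c$ | $\Delta$ | $\Phi$ | $S$ |
|---|---|---|---|---|---|---|---|---|
| $SU(2)_L$ | 3 | 3 | 3 | 1 | 1 | 3 | 1 | 1 |
| $Z_4$ | 1 | 1 | 1 | $i$ | $-i$ | $i$ | 1 | 1 |
| Lepton number | 0 | 1 | $-1$ | 1 | $-1$ | 0 | 0 | 0 |

*Table I. Charges of the new fields. The $Z_4$ is exact and lepton number is approximate.*

With $O^a_\alpha=L_\alpha^Ti\sigma_2\sigma^aH$, the masses and Yukawa couplings are

$$
\begin{aligned}
-\mathcal L\supset{}&\tfrac12M_1\Sigma^a\Sigma^a+M_2\Psi^a\Psi^{ca}+(M_\chi+\lambda_{\rm DM}\Phi)\chi\chi^c+y_\alpha\Psi^{ca}O^a_\alpha+\lambda\,\Psi^a\chi^c\Delta^a\\
&+y_{1\alpha}\Sigma^aO^a_\alpha+\lambda_1\Sigma^a\chi^c\Delta^a+y'_\alpha\Psi^aO^a_\alpha+\tfrac12g_SS\,\Sigma^a\Sigma^a+{\rm h.c.}
\end{aligned}\tag{1}
$$

The couplings in the second line are naturally small: $y_1$, $\lambda_1$ and $y'$ break lepton number, and $g_S$ breaks $S\to-S$. Other terms that break these symmetries are set to zero, and loops regenerate them only in proportion to the small couplings. Triplet couplings to $\chi$ in place of $\chi^c$ are excluded by the softly broken parity $(\chi,\Phi)\to-(\chi,\Phi)$.

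The scalar potential contains

$$
V\supset M_\Delta^2\Delta^\dagger\Delta+\lambda_\Delta(\Delta^\dagger\Delta)^2+\Big[\frac{\lambda_4}{8}(\Delta^a\Delta^a)^2+{\rm h.c.}\Big].\tag{2}
$$

We take $\lambda_\Delta>|\lambda_4|/4$ and small portal couplings of $\Delta$, so that $\langle\Delta\rangle=0$. The last term drives $\Delta\Delta\leftrightarrow\Delta^\dagger\Delta^\dagger$.

As in Ref. [5], $\Phi$ is light and mixes with the Higgs boson through an angle $\gamma$. Its Higgs portal keeps $\chi$ at the SM temperature during leptogenesis. The quartic portals of $S$ are taken below $10^{-7}$, so its annihilation is negligible.

The spectrum satisfies $M_\Delta<M_1<M_S/2$ and $M_2=10M_1$.

## III. Neutrino Mass

Integrating out the triplets gives, with $v=174$ GeV,

$$
m_\nu=-v^2\Big[\frac{y_1y_1^T}{M_1}+\frac{y\,y'^T+y'y^T}{M_2}\Big].\tag{3}
$$

Let the lightest neutrino be massless. Denote the other masses by $m_i,m_j$ and the corresponding PMNS columns by $U_i,U_j$. Then

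$$
U^*\hat m_\nu U^\dagger=n_+n_-^T+n_-n_+^T,\qquad n_\pm=\frac{\sqrt{m_i}\,U_i^*\pm i\sqrt{m_j}\,U_j^*}{\sqrt2}.
$$

Extending the construction of Ref. [18], we choose

$$
y=c\,n_+,\qquad y_1=c_1n_+,\qquad y'=-\frac{M_2}{c}\Big(\frac{n_-}{v^2}+\frac{c_1^2\,n_+}{2M_1}\Big).\tag{4}
$$

Substitution in Eq. (3) returns $U^*\hat m_\nu U^\dagger$ for any $c\neq0$ and any $c_1$. Thus $|y|$ and $|y_1|$ remain free for either ordering and for all PMNS phases. The two vectors share the flavor fractions $p_\alpha=|y_\alpha|^2/|y|^2$, which sum to one. Our bounds hold for all $p_\alpha$.

## IV. Leptogenesis and Asymmetric Dark Matter

### A. Co-genesis scenario

The partial widths of $\Sigma$, including conjugate channels, are

$$
\Gamma_L=\frac{|y_1|^2M_1}{8\pi},\qquad\Gamma_\chi=\frac{\rho|\lambda_1|^2M_1}{16\pi},\qquad\rho=\Big(1-\frac{M_\Delta^2}{M_1^2}\Big)^2.\tag{5}
$$

We write $\Gamma=\Gamma_L+\Gamma_\chi$ and $Br_{L,\chi}=\Gamma_{L,\chi}/\Gamma$.

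Let $h_{aj}$ be the coupling of the Majorana mass eigenstate $j$ to a channel $a$ with phase-space factor $\rho_a$. Define $G_{ij}=\sum_b\rho_bh^*_{bi}h_{bj}$. The self-energy contribution to the asymmetry in channel $a$ is [22] (see Refs. [3,12] for dark channels)

$$
\epsilon_a=\frac{\rho_a}{16\pi G_{11}}\sum_{j\ne1}\frac{{\rm Im}\big[h^*_{a1}h_{aj}(M_1M_jG_{1j}+M_1^2G_{j1})\big]}{M_1^2-M_j^2}.\tag{6}
$$

Each lepton flavor supplies two channels and the dark sector supplies one.

Write $\Psi,\Psi^c=(\Sigma_2\pm i\Sigma_3)/\sqrt2$ and neglect $y'/y\lesssim10^{-5}$. The sum $\sum_jh_{aj}h_{bj}$ equals $y_\alpha\lambda$ for one leptonic and one dark channel, and vanishes otherwise. The sum $\sum_jh_{aj}h^*_{bj}$ vanishes for such mixed pairs. Its remaining terms give no imaginary part because $y_1\parallel y$. Vertex diagrams are proportional to $m_\nu$ or to $\sum_jh_{\chi j}^2=0$ and are negligible.

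The asymmetries in $L_\alpha H$ and $\chi^c\Delta$ are therefore $p_\alpha\epsilon$ and $\epsilon$, with

$$
\epsilon=\frac{\sqrt\rho\,|y||\lambda|}{8\pi}\,\frac{M_1M_2}{M_2^2-M_1^2}\,\sqrt{\frac{Br_LBr_\chi}{2}}\;\sin\varphi,\qquad\varphi=-\arg\big[(y_1^\dagger y)\lambda_1^*\lambda\big].\tag{7}
$$

Neutrino masses constrain neither $|y||\lambda|$ nor $\varphi$. The two sectors receive opposite lepton numbers because $\Psi$ exchange conserves the total. For the same reason, $\Psi$ exchange generates no washout operator $(\chi^c\Delta)^2$.

We assume that $S$ was in equilibrium at high temperature and decoupled while relativistic. An interaction $S^2\Psi\Psi^c/\Lambda$ from heavier physics would do this. With 134 degrees of freedom at decoupling, its yield is $Y_S=0.278/134=2.07\times10^{-3}$. The decay $S\to\Sigma\Sigma$, of width $\Gamma_S$, injects triplets at the rate

$$
J(t)=2Y_S\Gamma_SN(t),\qquad N(t)=e^{-\Gamma_St}.\tag{8}
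$$

During this epoch we use $g_*=110$, so $s=48.25\,T^3$ and $t=3.51\times10^{17}\,{\rm GeV}/T^2$. We set $z=M_1/T$ and $x=M_\Delta/T$. The equilibrium yields are $Y^{eq}_\Sigma=c_0z^2K_2(z)$ and $Y^{eq}_\Delta=c_0x^2K_2(x)$, with $c_0=6.30\times10^{-3}$. The latter counts both $\Delta$ and $\Delta^\dagger$.

### B. Gauge annihilation and washout

The excess $\delta=Y_\Sigma-Y_\Sigma^{eq}$ obeys the usual equation [7,8] with an injection term:

$$
\dot\delta=J-\dot Y_\Sigma^{eq}-\Gamma_D\,\delta-s\langle\sigma v\rangle_\Sigma\,\delta\,(\delta+2Y_\Sigma^{eq}),\qquad\Gamma_D=\Gamma\frac{K_1(z)}{K_2(z)}.\tag{9}
$$

The relaxation rate exceeds the Hubble rate by several orders of magnitude, so $\dot\delta$ is negligible. We also drop the thermal source $-\dot Y^{eq}_\Sigma$, which adds less than $10^{-3}$ of the final asymmetry. Then $\Gamma_D\delta=J/(1+\zeta)$, where $\zeta=s\langle\sigma v\rangle_\Sigma(\delta+2Y^{eq}_\Sigma)/\Gamma_D$. Since $0\le\delta\le J/\Gamma_D$,

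$$
\frac{2s\langle\sigma v\rangle_\Sigma Y_\Sigma^{eq}}{\Gamma}\le\zeta\le s\langle\sigma v\rangle_\Sigma\Big(\frac{J}{\Gamma_D^2}+\frac{2Y_\Sigma^{eq}}{\Gamma_D}\Big).\tag{10}
$$

An injected triplet decays before it annihilates when $\zeta<1$.

Let $\ell_\alpha$ be the yield of $L_\alpha-B/3$ in SM fields, and let $\ell=\sum_\alpha\ell_\alpha$. Let $X$ be the net yield of $\chi^c$ number and $d$ the net yield of $\Delta$. The chemical potentials, in units of $T$, are (Appendix A)

$$
u_\alpha\equiv\mu_{L_\alpha}+\mu_H=a\ell_\alpha+a'\ell,\qquad\mu\equiv\mu_{\chi^c}=bX,\qquad(a,a',b)=(96.5,\ 8.14,\ 144.8).\tag{11}
$$

There are three washout processes. Two are the inverse decays into $\Sigma$. The third is $\Delta\leftrightarrow\bar LH^\dagger\bar\chi^c$, mediated by $\Psi$, with thermal rate $\Gamma_\Delta$ (Appendix B). It cannot be switched off, because the same amplitude produces $\epsilon$. Their strengths are

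$$
w_{L,\chi}=Br_{L,\chi}\Gamma_DY_\Sigma^{eq},\qquad w_T=\Gamma_\Delta Y_\Delta^{eq}.\tag{12}
$$

With $\bar u=\sum_\alpha p_\alpha u_\alpha$, the asymmetries evolve as

$$
\begin{aligned}
\dot\ell_\alpha&=p_\alpha\big[Q-w_Lu_\alpha-w_T(u_\alpha+\mu)\big],\\
\dot X&=Q-w_\chi\mu-w_T(\bar u+\mu).
\end{aligned}\tag{13}
$$

Here $Q=\epsilon\Gamma_D\delta-\Gamma_\Delta d$. Its second term describes the decay of an asymmetric $\Delta$ population, which would cancel both asymmetries if left unchecked.

The quartic $\lambda_4$ prevents this. It is the only interaction that changes $d-X$, so $\dot d=\dot X-\Gamma_4d$, with $\Gamma_4$ given in Appendix B. Since $\Gamma_4$ is far above the Hubble rate, $d=\dot X/\Gamma_4$. Substituting in Eq. (13) gives

$$
Q=\frac{\epsilon J}{(1+\zeta)(1+\eta)},\qquad\eta=\frac{\Gamma_\Delta}{\Gamma_4},\tag{14}
$$

plus the term $\eta[w_\chi\mu+w_T(\bar u+\mu)]/(1+\eta)$. This last term weakens the washout. It is a percent-level effect for our parameters, and we omit it.

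### C. Bounds on the efficiency

Eqs. (13) couple four asymmetries through rates with different time dependences. It is therefore not evident that early decays contribute with the same sign as late ones. The following result, proved in Appendix C, shows that they do.

**Proposition.** *Let $\ell_\alpha$ and $X$ solve Eqs. (11) and (13) with zero initial values and $Q\ge0$. Suppose that the rates are continuous and non-negative, with $w_L+w_T>0$ and $b\,w_\chi\ge(a+a')w_L$. For a final time $t_f$ define*

$$
k=a+a'+b,\qquad\theta(t)=\int_t^{t_f}(w_L+w_T)\,dt',\qquad\Theta(t)=b\int_t^{t_f}w_\chi\,dt'.
$$

*Then, for all flavor fractions $p_\alpha$,*

$$
\int_0^{t_f}Q\,e^{-k\theta}dt\le\ell(t_f)\le\int_0^{t_f}Q\,dt,\tag{15}
$$

$$
0\le\ell(t_f)-X(t_f)\le\int_0^{t_f}Q\,(1-e^{-\Theta})\,dt.\tag{16}
$$

In our case $k<250$, and the condition on the rates holds if $Br_\chi\ge0.73\,Br_L$. Reversing the sign of $\epsilon$ reverses all asymmetries, so we quote magnitudes.

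Sphalerons decouple at $T_{\rm sph}=131.7$ GeV [23]. They leave $B=-c_{\rm sph}\ell$, with $12/37\le c_{\rm sph}\le28/79$ [24]. The entropy released by $S$ dilutes all yields by a common factor $D$. To first order,

$$
D=1+M_SY_S\langle1/T\rangle=1+\frac{\sqrt\pi}{2}\frac{M_SY_S}{T_S},
$$

where $T_S$ is the temperature at $t=1/\Gamma_S$. Taking $t_f=t_{\rm sph}$ in Eq. (15) gives

$$
|Y_B|\ge\frac{12}{37}\,\frac{2Y_S|\epsilon|}{D}\,f,\qquad f=\int_{N(t_{\rm sph})}^1\frac{e^{-k\theta}\,dN}{(1+\zeta)(1+\eta)}.\tag{17}
$$

### D. A 4 TeV benchmark and heavier triplets

| $M_1$ | $M_2$ | $M_\Delta$ | $M_S$ | $\lvert y\rvert$ | $\lvert\lambda\rvert$ | $\lambda_4$ | $\Gamma$ | $Br_L$ | $\Gamma_S$ |
|---|---|---|---|---|---|---|---|---|---|
| 4 TeV | 40 TeV | 2.8 TeV | 9 TeV | 0.005 | 0.2 | 1.5 | $4\times10^{-8}$ GeV | 0.1 | $10^{-13}$ GeV |

*Table II. The benchmark.*

The widths in Table II correspond to $|y_1|=5.0\times10^{-6}$, $|\lambda_1|=4.2\times10^{-5}$ and $g_S\simeq4\times10^{-8}$. Eq. (4) gives $|y'|\lesssim4\times10^{-8}$. The contribution of $\Sigma$ to $m_\nu$ is $|y_1|^2v^2/M_1=0.19$ eV, so Eq. (3) involves a cancellation of about one part in four.

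We find $T_S=187$ GeV and $D=1.09$. The energy density of $S$ never exceeds 6% of that of radiation. Eq. (7) gives

$$
\epsilon=4.35\times10^{-7}\sin\varphi.\tag{18}
$$

For comparison, the minimal hierarchical model allows $|\epsilon|\le M_1m_3/(16\pi v^2)=1.3\times10^{-13}$ at this mass.

For the benchmark $N=\exp(-2.192\times10^{-3}z^2)$ and $z_{\rm sph}=30.4$. Appendix B gives

$$
k\theta\le236\,F(0.7z)+277\,F(z),\qquad\Theta\le1440\,F(z),\qquad F(z)=\frac{z^3K_1(z)}{1-5/(2z)}.\tag{19}
$$

The upper bounds on $\theta$ and $\zeta$ decrease with $z$, while that on $\eta$ increases. We bound $f$ from below by using the least favorable endpoint of each interval in Table III. Decays at $z<18$ are discarded, which the Proposition allows.

| Interval in $z$ | Decrease of $N$ | $k\theta\le$ | $\zeta\le$ | $\eta\le$ | Contribution to $f$ |
|---|---|---|---|---|---|
| 18–20 | 0.0754 | 0.74 | 0.47 | 0.02 | $\ge0.023$ |
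| 20–22 | 0.0700 | 0.23 | 0.11 | 0.02 | $\ge0.049$ |
| 22–26 | 0.1189 | 0.07 | 0.05 | 0.17 | $\ge0.090$ |
| 26–30.4 | 0.0948 | 0.01 | 0.02 | 0.33 | $\ge0.069$ |

*Table III. Lower bound on the efficiency, from Eqs. (10), (19) and Appendix B.*

Hence $f\ge0.23$, and

$$
\boxed{\,|Y_B|\ge1.2\times10^{-10}\,|\sin\varphi|\,}\tag{20}
$$

The rates do not depend on $\varphi$, so $Y_B$ is proportional to $\sin\varphi$. The observed magnitude and sign are therefore obtained for some $|\sin\varphi|<0.73$.

**Dark matter mass.** Eq. (16) bounds $\ell-X$ at $t_{\rm sph}$ by $2Y_S|\epsilon|\int dN\,\Theta/(1+\zeta)$. From Eqs. (10) and (19), $\Theta/\zeta$ is at most 0.126 for $z\le14$ and at most 0.212 for $z\le16$. At later times we use $\Theta\le0.253$, $0.045$ and $0.008$ for $z\ge16$, $18$ and $20$. Thus

$$
0\le\frac{\ell-X}{2Y_S|\epsilon|}\le0.349(0.126)+0.081(0.212)+0.079(0.253)+0.076(0.045)+0.416(0.008)<0.09.
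$$

Washout is negligible after $t_{\rm sph}$. In the same units, the remaining decays add between 0 and $N(t_{\rm sph})<0.133$ to $X$. With $\ell\ge0.23$ in these units, $X(\infty)/\ell(t_{\rm sph})$ lies between 0.60 and 1.58. The observed relic density then requires

$$
M_\chi=5.36\,m_p\,c_{\rm sph}\frac{\ell(t_{\rm sph})}{X(\infty)},\qquad1\ {\rm GeV}<M_\chi<3\ {\rm GeV}.\tag{21}
$$

**Heavier triplets.** Multiply $M_1,M_2,M_\Delta,M_S$ by $R\ge1$, $\Gamma_S$ by $R^2$ and $\Gamma$ by $R^{3/2}$. Keep $y$, $\lambda$, $\lambda_4$ and $Br_L$ fixed. At fixed $z$:

- $\epsilon$, $D$, $N$ and the bound on $\Theta/\zeta$ are unchanged;
- the two terms in the bound on $\theta$ scale as $R^{-1}$ and $R^{-1/2}$, and $\Theta$ scales as $R^{-1/2}$;
- the two terms in the upper bound on $\zeta$ scale as $R^0$ and $R^{-1/2}$;
- the bound on $\eta$ does not increase, by Eq. (B5).

Since $z_{\rm sph}$ also grows, Eqs. (20) and (21) continue to hold. They apply for all $4\ {\rm TeV}\le M_1\lesssim10^6$ GeV. Above this range the electron Yukawa interaction is out of equilibrium during the decays, and Eq. (11) must be changed.

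**Accuracy.** The Proposition is exact for Eqs. (13). Those equations are the usual leading-order, momentum-averaged description. We estimate the omitted effects as follows.

- Electroweak corrections to the rates, the variation of $g_*$, and the effect of $S$ on the expansion are each a few percent.
- The excess of $\Delta$ over equilibrium changes the lepton source by a fraction $(Y^{eq}_\Sigma/Y^{eq}_\Delta)(Y_\Delta-Y^{eq}_\Delta)/\delta$, which is below 1%.
- Eq. (11) changes slightly below the electroweak crossover, where $k\theta<0.02$.
- Flavor-changing scatterings through $\Psi$ have a rate of order $|y|^4T^5/M_2^4$, below 1% of the Hubble rate for $z\ge18$.

These are well within the 40% margin between Eq. (20) and the observed value.

### E. Depletion of the symmetric component of $\chi$

As in Ref. [5], the symmetric population annihilates through $\bar\chi\chi\to\Phi\Phi$. For $M_\Phi\ll M_\chi$,

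$$
\sigma v_{\rm rel}\simeq\frac{3\lambda_{\rm DM}^4v_{\rm rel}^2}{128\pi M_\chi^2}.
$$

Take $\lambda_{\rm DM}=0.2$ and $\langle v_{\rm rel}^2\rangle\simeq0.25$ at freeze-out. The cross section then exceeds $3\times10^{-7}\ {\rm GeV}^{-2}$ over the range (21). This is more than ten times the value for a symmetric thermal relic, so the surviving antiparticle fraction is exponentially small [25].

We choose $M_\Phi=0.5$ GeV and $\sin\gamma=10^{-5}$, which is allowed by the constraints compiled in Ref. [26]. The muon channel alone gives $\tau_\Phi<3\times10^{-6}$ s, so $\Phi$ disappears long before nucleosynthesis.

## V. Stability of Dark Matter

The $Z_4$ is unbroken and $\chi$ is its lightest charged state, so $\chi$ is stable. A Majorana mass carries $Z_4$ charge $-1$ and is forbidden to all orders. There are consequently no $\chi$–$\bar\chi$ oscillations.

A real $\Delta$ with only a $Z_2$ would not suffice. The $\Sigma$–$\Delta$ loop would then generate a Majorana mass of order $3|\lambda_1|^2M_1/16\pi^2\sim10^{-7}$ GeV. This is far above the Hubble rate at DM freeze-out, so oscillations would erase the asymmetry [27]. We do not include the soft breaking that makes the DM decay in Ref. [5].

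## VI. Detection Prospects

### A. Direct detection

Exchange of $\Phi$ gives the spin-independent cross section

$$
\sigma^{SI}=\frac{\mu_r^2\lambda_{\rm DM}^2\sin^2\!\gamma\,f_N^2m_N^2}{2\pi v^2M_\Phi^4},
$$

where $\mu_r$ is the DM–nucleon reduced mass and $f_N\simeq0.3$. For the parameters above, $\sigma^{SI}\lesssim6\times10^{-45}\ {\rm cm}^2$. This is below present sensitivity at 1–3 GeV. The angle $\gamma$ does not enter Eq. (20), so larger signals are possible.

### B. Collider signature

The benchmark masses of $\Delta$ and $\Sigma$ are beyond the LHC, but both can be pair produced at a 10 TeV lepton collider. The fermion decays to $\chi\Delta$ in 90% of cases, and otherwise to a lepton and an electroweak boson. The scalar decays promptly to a lepton and $\chi$, with or without a boson. This distinguishes the model from Ref. [5], where the charged scalars leave displaced vertices.

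Charged lepton flavor violation is controlled by $(|y|v/M_2)^2=5\times10^{-10}$. This is well below the limit of order $10^{-7}$ from $\mu$–$e$ conversion [28].

## VII. Conclusion

We have shown that type-III co-genesis works with a decaying triplet of 4 TeV, without resonance and in a radiation-dominated Universe. The pseudo-Dirac pair frees the $CP$ asymmetry from the neutrino mass bound. Late injection avoids gauge annihilation, and the mass of $\Delta$ suppresses the accompanying washout. The $Z_4$ permits the removal of the $\Delta$ asymmetry while protecting that of $\chi$.

The construction needs one extra singlet with a thermal initial abundance, and it narrows the DM mass to 1–3 GeV. We have not shown that 4 TeV is the lowest possible triplet mass. The bounds (15) and (16) do not depend on the form of the source, so they apply to any two-sector model governed by Eqs. (13).

## Appendix A: Chemical potentials

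With chemical potentials in units of $T$, a relativistic species has $n-\bar n=g\mu T^3/6$ if it is a fermion, and twice this if it is a boson. Define $\hat\ell_\alpha=6s\ell_\alpha/T^3$ and $\mu_L=\sum_\alpha\mu_{L_\alpha}$.

The SM Yukawa interactions give $\mu_{u,d}=\mu_q\pm\mu_H$ and $\mu_{e_\alpha}=\mu_{L_\alpha}-\mu_H$. Sphalerons give $\mu_q=-\mu_L/9$. The new fields carry no hypercharge, so neutrality reads

$$
6\mu_q-2\mu_L+14\mu_H=0,
$$

and $\mu_H=4\mu_L/21$. The baryon number in the same units is $12\mu_q$. Therefore

$$
\hat\ell_\alpha=3\mu_{L_\alpha}-\mu_H+\tfrac49\mu_L,\qquad\hat\ell=\tfrac{79}{21}\mu_L,\qquad u_\alpha=\tfrac13\hat\ell_\alpha+\tfrac{20}{711}\hat\ell.
$$

The interaction with $\Phi$ equilibrates the two helicities of the DM, so $\mu=3sX/T^3$. Using $6s/T^3=289.5$ gives Eq. (11).

## Appendix B: Relevant cross sections and decay widths

### 1. Decay of $\Delta$

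Exchange of $\Psi$ generates the operator $(y_\alpha\lambda/M_2)\,O^a_\alpha\chi^c\Delta^a$. Let $C=|y||\lambda|/M_2$. The summed squared amplitude for the three-body decay is $2C^2s_{L\chi}$. The phase-space volume is $M_\Delta^2/256\pi^3$, and the mean of $s_{L\chi}$ is $M_\Delta^2/3$. Hence

$$
\Gamma_3=\frac{C^2M_\Delta^3}{768\pi^3}=5.76\times10^{-10}\ {\rm GeV}.\tag{B1}
$$

Absorption and stimulated emission of Higgs quanta, together with the two-body decay in the broken phase, add $C^2M_\Delta\langle H^\dagger H\rangle/16\pi$. Thus

$$
\Gamma_\Delta=r\,\Gamma_3\frac{K_1(x)}{K_2(x)},\qquad r\simeq1+\frac{48\pi^2\langle H^\dagger H\rangle}{M_\Delta^2}.\tag{B2}
$$

Scattering on fermions enters at order $T^3$, where it cancels against Pauli blocking. Since $\langle H^\dagger H\rangle\le\max(v^2,T^2/6)$, we have $r\le2.9$ for $z\ge18$. In particular $\Gamma_\Delta\le1.67\times10^{-9}$ GeV.

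### 2. Washout integrals

The function $\sqrt x\,e^xK_1(x)$ decreases, and $(x'/x)^{5/2}\le e^{5(x'-x)/2x}$ for $x'\ge x$. Therefore $\int_x^\infty x'^3K_1(x')\,dx'\le F(x)$ for $x>5/2$.

Write $t=\tau z^2$, with $\tau=2.192\times10^{10}\ {\rm GeV}^{-1}$. Then

$$
\int_t^\infty w_{L,\chi}\,dt'\le2\tau c_0\Gamma_{L,\chi}F(z),\qquad\int_t^\infty w_T\,dt'\le\frac{2\tau}{0.49}\,c_0\,(2.9\,\Gamma_3)\,F(0.7z).
$$

These give Eq. (19). For $z<4$ one uses $\int_0^\infty z^3K_1\,dz=3\pi/2$ instead, and $\Theta/\zeta$ is negligible there.

### 3. Gauge annihilation

The $s$-wave reaction density is $\gamma_A=c_sMT^3e^{-2M/T}/32\pi^3$. The coefficient is $c_s=111g^4/8\pi$ for $\Sigma$ and $c_s=9g^4/2\pi$ for $\Delta$ [8]. Thus $\langle\sigma v\rangle=2\gamma_A/n_{eq}^2=c_s/72M^2$, which equals $0.010/M_1^2$ and $0.0032/M_\Delta^2$ respectively.

Sommerfeld corrections are about 30% [8]. To cover them and the velocity corrections, we use

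$$
0.008\le M_1^2\langle\sigma v\rangle_\Sigma\le0.02,\qquad M_\Delta^2\langle\sigma v\rangle_\Delta\le0.005.\tag{B3}
$$

For the benchmark this means $1544\le z^3s\langle\sigma v\rangle_\Sigma/{\rm GeV}\le3860$. Together with $\Gamma_D\ge0.92\,\Gamma$ for $z\ge18$, it gives the $\zeta$ column of Table III.

### 4. Removal of the $\Delta$ asymmetry

The amplitude for $\Delta^a\Delta^b\to\Delta^{\dagger c}\Delta^{\dagger d}$ is $\lambda_4(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$. Its square, summed over final and averaged over initial indices, is $5\lambda_4^2$. Each reaction changes the $\Delta$ number by four, so

$$
\Gamma_4=2\langle\sigma v\rangle_4\,n_\Delta,\qquad\langle\sigma v\rangle_4\simeq\frac{5\lambda_4^2}{128\pi M_\Delta^2}\frac{4}{\sqrt{\pi x}},\tag{B4}
$$

where $n_\Delta$ counts particles and antiparticles. For $z\le30.4$ this gives $M_\Delta^2\langle\sigma v\rangle_4\ge0.0136$. We use $0.011$ to allow for velocity corrections.

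The total $\Delta$ density is set by the balance of production, annihilation and decay. It is at least $n_\Delta^{eq}$, and at least the positive root of

$$
\langle\sigma v\rangle_\Delta n^2+\Gamma_\Delta n=\frac{Br_\chi\,sJ}{1+\zeta}.\tag{B5}
$$

The equilibrium value gives $n_\Delta\ge31\ {\rm GeV}^3$ at $z=22$. Eq. (B5) gives $n_\Delta\ge3.6\ {\rm GeV}^3$ at $z=26$ and $n_\Delta\ge1.85\ {\rm GeV}^3$ at $z=30.4$. These values yield the $\eta$ column of Table III.

Under the rescaling of Section IV D, the rates $\Gamma_3$, $s\langle\sigma v\rangle_\Delta$ and $s\langle\sigma v\rangle_4$ grow as $R$, while $J$ grows as $R^2$. The lower bound on $n_\Delta/s$ therefore does not decrease, and the bound on $\eta$ does not increase.

## Appendix C: Proof of the Proposition

Let $\mathbf 1=(1,1,1)^T$, $P={\rm diag}(p_\alpha)$ and $A=aI+a'\mathbf 1\mathbf 1^T$. Then $u_\alpha=\sum_\beta A_{\alpha\beta}\ell_\beta$. Put $w=w_L+w_T$.

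**Adjoint equations.** Fix $\xi_f\in[0,1)$. Define a vector $\phi(t)$ and a scalar $\xi(t)$ by $\phi(t_f)=\mathbf 1$, $\xi(t_f)=\xi_f$ and

$$
\dot\phi=AP\,(w\phi-w_T\xi\mathbf 1),\qquad\dot\xi=-b\,(w_T\kappa-w_\chi\xi),\qquad\kappa\equiv p^T\phi-\xi.
$$

Eqs. (13) give $\frac{d}{dt}\big(\sum_\alpha\phi_\alpha\ell_\alpha-\xi X\big)=\kappa Q$. Hence

$$
\ell(t_f)-\xi_fX(t_f)=\int_0^{t_f}\kappa\,Q\,dt.\tag{C1}
$$

We will show that

$$
(1-\xi_f)e^{-k\theta}\le\kappa\le1-\xi_fe^{-\Theta}.\tag{C2}
$$

Use $\theta$ as a backward time variable, with a prime for $d/d\theta$. Let $\psi=\phi-\xi\mathbf 1$ and $\mathcal M=AP+b\,\mathbf 1p^T$. Then $\kappa=p^T\psi$, and

$$
\xi'=\frac bw(w_T\kappa-w_\chi\xi),\tag{C3}
$$

$$
\psi'=-\mathcal M\psi+\frac{bw_L}{w}\kappa\,\mathbf 1+\frac{\xi}{w}\big[bw_\chi-w_L(\mathcal M-b)\big]\mathbf 1.\tag{C4}
$$

**The kernel.** Define $\mathcal K(\theta)=p^Te^{-\mathcal M\theta}\mathbf 1$. Let $q$ be the unit vector with components $\sqrt{p_\alpha}$. Expanding the exponential shows that

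$$
\mathcal K=q^Te^{-\mathcal N\theta}q,\qquad\mathcal N=aP+(a'+b)\,qq^T.
$$

The matrix $\mathcal N$ is symmetric with eigenvalues in $[0,k]$. So $\mathcal K$ is a convex combination of exponentials with decay rates in $[0,k]$, and

$$
\mathcal K\ge e^{-k\theta},\qquad0\le-\mathcal K'\le k\,\mathcal K.\tag{C5}
$$

**Lower bound.** Solving Eq. (C4) by variation of constants and multiplying by $p^T$ gives

$$
\kappa(\theta)=(1-\xi_f)\mathcal K(\theta)+\int_0^\theta\frac{d\vartheta}{w}\Big\{bw_L\kappa\,\mathcal K+\xi\big[bw_\chi\mathcal K+w_L(\mathcal K'+b\mathcal K)\big]\Big\}.\tag{C6}
$$

Inside the integral, $\mathcal K$ and $\mathcal K'$ have argument $\theta-\vartheta$, and all other functions have argument $\vartheta$. By Eq. (C5), the square bracket is at least $[bw_\chi-(a+a')w_L]\mathcal K$, which is non-negative by hypothesis.

Initially $\kappa=1-\xi_f>0$. Suppose that $\kappa$ first vanishes at $\theta_*$. Eq. (C3) then gives $\xi\ge0$ on $[0,\theta_*]$. Eq. (C6) gives $\kappa(\theta_*)\ge(1-\xi_f)\mathcal K(\theta_*)>0$, a contradiction.

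Thus $\kappa>0$ throughout, and Eqs. (C5) and (C6) give the lower bound in Eq. (C2). Eq. (C3) also gives $\xi\ge\xi_fe^{-\Theta}$.

**Upper bound.** Let $\mathcal K_0$ be the kernel with $b=0$. It is positive and non-increasing, with $\mathcal K_0(0)=1$. The equation for $\phi$ gives

$$
p^T\phi(\theta)=\mathcal K_0(\theta)+\int_0^\theta d\vartheta\,\big[-\mathcal K_0'(\theta-\vartheta)\big]\frac{w_T}{w}\,\xi(\vartheta).
$$

So $p^T\phi\le1$ for as long as $\xi\le1$. On that interval, Eq. (C3) implies

$$
(1-\xi)'\ge-\frac{bw_T}{w}(1-\xi).
$$

Since $1-\xi$ starts positive, it stays positive. Hence $p^T\phi\le1$ throughout, and $\kappa\le1-\xi\le1-\xi_fe^{-\Theta}$.

This proves Eq. (C2), which extends to $\xi_f=1$ by continuity. Inserting $\xi_f=0$ and $\xi_f=1$ in Eq. (C1) gives Eqs. (15) and (16). $\blacksquare$
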